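# SHARP UPCROSSING INEQUALITIES FOR INFORMATION AND APPLICATIONS

Claude

*Autonomous unpublished manuscript*

We prove an upcrossing inequality for stationary arrays whose constants are those of martingale theory, and use it to determine how much the normalized information in the Shannon–McMillan–Breiman theorem can fluctuate. For a countable alphabet and marginal entropy $H$, the expected number of upcrossings of $[s,t]$ is at most $(2H+3)/(t-s)$. For a finite alphabet $A$, the exact exponential rate for the probability of $k$ upcrossings is $(\log|A|-t)/(\log|A|-s)$. We also find the exact rates for Kolmogorov complexity and for likelihood ratios. Finally, the normalized information of a stationary field on $\mathbb Z^d$ satisfies an $r$-variational inequality for every $r>2$, and this fails for $r=2$.

**1. Introduction.** The fluctuations of a real sequence $(S_n)_{n\ge1}$ are commonly measured in three ways. For $s<t$, the number $U=U(s,t)$ of *upcrossings* of $[s,t]$ is the supremum of those $k$ for which there are $m_1<n_1<\dots<m_k<n_k$ with $S_{m_i}<s$ and $S_{n_i}>t$. The number $N_\varepsilon$ of *$\varepsilon$-jumps* is the supremum of those $k$ for which there are $m_1<n_1\le m_2<\dots\le m_k<n_k$ with $|S_{n_i}-S_{m_i}|>\varepsilon$. The *$r$-variation* is
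$$V_r=\sup_{n_0<n_1<\cdots}\Big(\sum_i|S_{n_{i+1}}-S_{n_i}|^r\Big)^{1/r}.$$

For an $L^1$-bounded martingale, $\mathbb EU=O(1/(t-s))$ by Doob's inequality, and $V_r$ is in weak $L^1$ for $r>2$ by Lépingle's [17]. For a nonnegative martingale, the probability of $k$ crossings decays like $(s/t)^k$ (Dubins [8]). Ergodic averages obey the same three laws. The first is due to Bishop [4], the second to Bourgain [5] and Jones, Kaufman, Rosenblatt and Wierdl [13], and the third to Ivanov [12]. For other acting groups, see [9, 11, 14, 16].

Much less is known about the Shannon–McMillan–Breiman theorem. Here $(X_n)$ is a stationary process with a countable alphabet $A$, and
$$S_n=\frac1nI(X_1^n),\qquad I(X_1^n)=-\log\mathbb P(X_1^n),\tag{1.1}$$
where $X_1^n=(X_1,\dots,X_n)$. For finite $A$, Hochman [10] proved by a covering argument that $\mathbb P(U\ge k)\le c\rho^k$, with $c$ and $\rho<1$ depending on $s,t,|A|$. He proved the same for Kolmogorov complexity, and Moriakov [19] extended the method to groups of polynomial growth. The bound in [10] does not cover infinite alphabets, and its estimate for $\mathbb EU$ is worse than $(t-s)^{-2}$. Hochman also observed that, although the classical proofs of convergence rest on the ergodic and martingale theorems, no way was known to combine the corresponding upcrossing inequalities.

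We show that information obeys all three laws. The main step joins Bishop's method to a martingale maximal inequality, through a general result about arrays.

Let $(Z_{a,b})_{a\le b}$, $a,b\in\mathbb Z$, be real random variables with $Z_{a,a}=0$. We call the array *stationary* if $(Z_{a+1,b+1})$ has the same joint law. The typical example is a function of $X_{a+1}^b$ for a stationary process, which we always take to be two-sided. Put $S_n=Z_{0,n}/n$ and
$$Z^a_{u,v}=Z_{a,v}-Z_{a,u}\quad(a\le u\le v),\qquad g=\sup_{a\le0}Z^a_{0,1}.$$
In the case of information, $Z^a_{u,v}$ is the conditional information of $X_{u+1}^v$ given $X_{a+1}^u$. Define the crossing times by $\tau_0=0$ and
$$\sigma_i=\min\{n>\tau_{i-1}:S_n<s\},\qquad\tau_i=\min\{n>\sigma_i:S_n>t\},$$
so that $U$ is the number of $i\ge1$ with $\tau_i<\infty$. We call the $i$th upcrossing *$\eta$-regular* if
$$\sup_{a\le0}Z^a_{\tau_{i-1},\sigma_i}\le Z^0_{\tau_{i-1},\sigma_i}+\eta\sigma_i .$$
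This says that a longer past does not add much to the increment over the preceding descent. Let $U_\eta$ be the number of $\eta$-regular upcrossings. Write $w_\lambda(m)=1+\lambda+\dots+\lambda^{m-1}$, with $w_\lambda(0)=0$.

THEOREM 1.1. *Let $Z$ be a stationary array, and let $0\le\eta<t-s$. Then*
$$(t-s-\eta)\,\mathbb EU_\eta\le\mathbb E(g-t)^+.\tag{1.2}$$
*More generally, for all $M\ge t$, $\lambda\ge1$ and $k\ge1$,*
$$\big(t-s-\eta-(\lambda-1)(M-t)\big)\,\mathbb E\,w_\lambda(U_\eta\wedge k)\le M-t+\lambda^k\,\mathbb E(g-M)^+.\tag{1.3}$$

The simplest application is to *strongly subadditive* arrays, meaning those with $Z_{a,v}+Z_{b,u}\le Z_{a,u}+Z_{b,v}$ whenever $a\le b\le u\le v$.

THEOREM 1.2. *If $Z$ is stationary and strongly subadditive, then $(t-s)\mathbb EU\le\mathbb E(Z_{0,1}-t)^+$. If also $Z_{0,1}\le M$ and $s<t<M$, then with $\rho=(M-t)/(M-s)$,*
$$\mathbb E\lambda^U\le\frac{1-\rho}{1-\lambda\rho}\qquad(1\le\lambda<1/\rho).$$

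The right-hand side is the generating function of the geometric law with tail $\rho^k$. For ergodic sums we thus recover Bishop's inequality and Ivanov's rate.

Information is not strongly subadditive pointwise, but few of its upcrossings are irregular. This leads to our main applications. Logarithms are natural.

THEOREM 1.3. *Let $(X_n)$ be stationary with a countable alphabet and $H=\mathbb EI(X_1)<\infty$. Put $K=H+\frac32+\sqrt{2H+2}$, so that $K\le2H+3$. Then the sequence (1.1) satisfies*
$$\mathbb EU(s,t)\le\frac K{t-s},\qquad\mathbb P\big(\varepsilon\sqrt{N_\varepsilon}>y\big)\le\frac{10K}y$$
*for all $s<t$ and $\varepsilon,y>0$.*

Both the order $1/(t-s)$ and the leading term $H$ of $K$ are optimal; see (5.1). We next identify the best rate in Hochman's inequalities. Let $\kappa$ denote plain Kolmogorov complexity, in bits.

THEOREM 1.4. *Let $A$ be finite, $L=\log|A|$, $0<s<t<L$ and $\rho=(L-t)/(L-s)$. There is a constant $c$ such that, for the sequence (1.1) and every $k$,*
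$$\rho^k\le\sup\mathbb P\big(U(s,t)\ge k\big)\le\rho^{\,k-c\sqrt k},$$
*where the supremum is over all stationary $A$-valued processes. The same holds for binary processes and $S_n=\kappa(X_1^n)/n$, with $L=1$.*

The upper bound for information is a case of an inequality for the ergodic theorem for densities of Barron [3] and Orey [20]. Like Ivanov's inequality, it needs no integrability.

THEOREM 1.5. *Let $\nu$ be a probability measure on a standard Borel space. Let $(X_n)$ be a stationary process such that each $X_1^n$ has a density $p$ with respect to $\nu^n$, and put $S_n=\frac1n\log p(X_1^n)$. Then, for $0<s<t$,*
$$\mathbb P\big(U(s,t)\ge k\big)\le(s/t)^{k-c\sqrt k},$$
*where $c$ depends only on $s$ and $t$.*

The variational law holds in every dimension, by a separate argument. Write $Q_n=[0,n)^d\cap\mathbb Z^d$.

THEOREM 1.6. *Let $(X_i)_{i\in\mathbb Z^d}$ be stationary with a countable alphabet and marginal entropy $H<\infty$. Put $S_n=n^{-d}I(X|_{Q_n})$. For $r>2$ and $y>0$,*
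$$\mathbb P(V_r>y)\le C_{d,r}\,\frac{1+H}y .$$
*For $d=1$, a residual set of stationary binary processes has $V_2=\infty$ almost surely.*

The proof also gives a variational form of the Akcoglu–Krengel ergodic theorem (Proposition 6.1). We do not know whether the bound on $\mathbb EU$ in Theorem 1.3 extends to $d\ge2$, or the true order of the correction $c\sqrt k$.

Several ingredients are borrowed. Maximizing a functional over systems of intervals, and following the maximum as the origin moves, is Bishop's idea [4]. We add two things: each interval may choose its own past, and the intervals carry geometric weights. Lemma 3.1 is a stopping-time form of a familiar likelihood ratio estimate; compare [2, 3, 7]. The passage from upcrossings to jumps follows Ivanov and Kachurovskii [15], and Section 6 adapts the comparison with dyadic martingales from [13, 14].

We give the applications first. Theorems 1.2 and 1.3 are proved in Sections 2 and 3, and the exponential upper bounds in Section 4. Section 5 contains all the lower bounds, and Section 6 treats random fields. Section 7 reduces Theorem 1.1 to an exchange lemma, which is proved in Section 8.

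**2. Strongly subadditive arrays and an example.** Strong subadditivity says that $Z^a_{u,v}$ is nondecreasing in $a$. Hence $U_0=U$ and $g=Z_{0,1}$.

PROOF OF THEOREM 1.2. The first claim is (1.2) with $\eta=0$. For the second, let $k\to\infty$ in (1.3) and use $\lambda^m=1+(\lambda-1)w_\lambda(m)$. This gives
$$\mathbb E\lambda^U\le\frac{t-s}{t-s-(\lambda-1)(M-t)}=\frac{1-\rho}{1-\lambda\rho}.\qquad\square$$

The conclusion cannot be strengthened to $\mathbb P(U\ge k)\le\rho^k$. Mark either the even or the odd integers, with equal probabilities, and let $x'$ be the first marked integer larger than $x$. Let $-Z_{a,b}$ be the number of integers $x$ with $[x,x']\subseteq[a,b]$. This array is stationary and strongly subadditive, and $Z_{0,1}\le0$. The sequence $S_n$ begins either with $-1,-\frac12$ or with $0,-1,-\frac23$, so it always has an upcrossing of $[-0.9,-0.7]$.

**3. The Shannon–McMillan–Breiman theorem.** Let $\nu$ be a $\sigma$-finite measure on a standard Borel space. Suppose that the finite marginals of a stationary process have densities with respect to the powers of $\nu$, all denoted by $p$. Put
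$$Z_{a,b}=-\log p(X_{a+1}^b),\tag{3.1}$$
with $p=1$ on the empty word. Counting measure gives information.

LEMMA 3.1. *Let $0\le\tau\le\sigma\le\infty$ be stopping times for the filtration generated by $X_1,X_2,\dots$. For $z\ge0$,*
$$\mathbb P\Big(\sigma<\infty,\ \sup_{a\le0}Z^a_{\tau,\sigma}-Z^0_{\tau,\sigma}>z\Big)\le e^{-z}.$$

PROOF. Fix $u\ge0$. Define a probability measure $\mathbb Q_u$ on sequences as follows. The coordinates up to time $u$ have their law under $\mathbb P$. Given them, the later coordinates have the law $\mathbb P(\,\cdot\mid X_1^u)$. For $a\le0$ and $v\ge u$, the density of $X_{a+1}^v$ under $\mathbb Q_u$ is
$$\frac{p(X_{a+1}^u)\,p(X_1^v)}{p(X_1^u)}=p(X_{a+1}^v)\exp\big(Z^a_{u,v}-Z^0_{u,v}\big)$$
wherever these densities are positive, which is $\mathbb P$-almost everywhere.

Let $E_{a,u,v}$ be the event that $\tau=u$, $\sigma=v$, and $a$ is the largest nonpositive integer for which the densities above are positive and $Z^a_{u,v}-Z^0_{u,v}>z$. It depends only on $X_{a+1}^v$, so $\mathbb P(E_{a,u,v})\le e^{-z}\mathbb Q_u(E_{a,u,v})$. For fixed $u$, these events are disjoint subsets of $\{\tau=u\}$. Therefore
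$$\sum_{a,v}\mathbb P(E_{a,u,v})\le e^{-z}\mathbb Q_u(\tau=u)=e^{-z}\mathbb P(\tau=u).$$
Now sum over $u$. $\square$

PROOF OF THEOREM 1.3. Since $S_n\ge0$, we may assume $s>0$. Lemma 3.1 with $\tau=0$ and $\sigma=1$ gives $\mathbb Eg\le H+1$, and $g\ge0$.

Next apply the lemma to $\tau_{i-1}$ and $\sigma_i$. As $\sigma_i\ge2i-1$, the expected number of upcrossings that are not $\eta$-regular is at most
$$\sum_{i\ge1}e^{-\eta(2i-1)}=\frac1{2\sinh\eta}\le\frac1{2\eta}.$$
By (1.2),
$$\mathbb EU\le\frac{H+1}{t-s-\eta}+\frac1{2\eta}.$$
The minimum over $\eta$ is $(\sqrt{H+1}+\sqrt{1/2})^2/(t-s)=K/(t-s)$.

For the jumps, let $g_x=\sup_{a\le x}Z^a_{x,x+1}$. This sequence is stationary and $Z_{0,n}\le g_0+\dots+g_{n-1}$. The maximal ergodic theorem gives $\mathbb P(\sup S_n>y)\le K/y$.

Suppose that $\sup S_n\le y$. If $\varepsilon>y$ there are no jumps, so let $\varepsilon\le y$. Every $\varepsilon$-jump crosses one of the at most $2y/\varepsilon$ intervals $J_l=[l\varepsilon/2,(l+1)\varepsilon/2]$ contained in $[0,y]$. The interval $J_l$ is crossed at most $2U(J_l)+1$ times in the two directions together. Hence
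$$\varepsilon^2N_\varepsilon\le2y^2+2\varepsilon^2\sum_lU(J_l).$$
The last term has mean at most $8yK$, so it exceeds $2y^2$ with probability at most $4K/y$. Thus $\mathbb P(\varepsilon\sqrt{N_\varepsilon}>2y)\le5K/y$. $\square$

**4. Likelihood ratios and Kolmogorov complexity.** The exponential bounds follow from one proposition. Its proof passes to long blocks, on which the error terms of Theorem 1.1 are negligible.

PROPOSITION 4.1. *Let $Z$ be a stationary array. Suppose there is a constant $C\ge0$ such that, for all $z$, all $0\le u<v$ and all $0\le u_1<v_1\le\dots\le u_j<v_j$,*
$$\mathbb P\Big(\sup_{a\le0}Z^a_{u,v}-Z^0_{u,v}>z+C\log(v+1)\Big)\le e^{-z},\tag{4.1}$$
$$\mathbb P\Big(\sum_{i=1}^jZ^0_{u_i,v_i}>z+Cj\log(v_j+1)\Big)\le e^{-z}.\tag{4.2}$$
*Let $s<t<0$ and $\rho=t/s$. Then $\mathbb P(U\ge k)\le\rho^{k-c\sqrt k}$, where $c$ depends only on $s,t,C$.*

PROOF. All constants depend only on $s,t,C$. By increasing $c$, we may assume that $k$ is large. Set
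$$\varepsilon=k^{-1/2},\qquad h=k^2,\qquad n_0=k^3.$$

We first discard the early upcrossings. Put $\theta=(s+t)/(2t)>1$, and call the $i$th upcrossing *fast* if $\tau_i\le\theta\sigma_i$. In that case
$$Z^0_{\sigma_i,\tau_i}>t\tau_i-s\sigma_i\ge(t-s)\sigma_i/2 .$$
Since $\sigma_i\ge2i-1$, the increments over any $j$ fast upcrossings add up to more than $(t-s)j^2/2$. Use (4.2) and a union bound over the endpoints. The probability that $j$ fast upcrossings end by time $n_0$ is then at most
$$n_0^{2j}(n_0+1)^{Cj}e^{-(t-s)j^2/2}.$$
This is at most $\rho^k$ for $j=\lceil c_1\sqrt k\rceil$ and a suitable $c_1$. At most $\log n_0/\log\theta$ other upcrossings end by time $n_0$. So, outside an event of probability $\rho^k$, at most $c_2\sqrt k$ upcrossings begin before $n_0$.

Next we round the remaining crossing times to multiples of $h$. Let $\Omega$ be the event that
$$Z^0_{u,v}\le\varepsilon v\quad\text{and}\quad\sup_{a\le0}Z^a_{u,v}\le Z^0_{u,v}+\varepsilon v\qquad\text{whenever }0\le u<v,\ v\ge h.$$
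Because $\varepsilon h=k^{3/2}$, the hypotheses give
$$\mathbb P(\Omega^c)\le2\sum_{v\ge h}v(v+1)^Ce^{-\varepsilon v}\le\rho^k.$$
On $\Omega$, consider an upcrossing $(\sigma,\tau)$ with $\sigma\ge n_0$. From $\varepsilon\tau\ge Z^0_{\sigma,\tau}>t\tau-s\sigma$ we get $\tau>|s|\sigma/(|t|+\varepsilon)$, and so $\tau-\sigma>2h$. Round $\sigma$ up to a multiple $\sigma'$ of $h$, and $\tau$ down to a multiple $\tau'$. Then $\sigma\le\sigma'<\tau'\le\tau$. Since $h/n_0=o(\varepsilon)$,
$$Z_{0,\sigma'}<s\sigma+\varepsilon\sigma'\le(s+2\varepsilon)\sigma',\qquad Z_{0,\tau'}>(t-\varepsilon)\tau\ge(t-2\varepsilon)\tau'.$$

Consider the stationary array $\widetilde Z_{a,b}=Z_{ha,hb}/h$, whose averages are $S_{hn}$, and its upcrossings of $[s+2\varepsilon,t-2\varepsilon]$. On $\Omega$ all of them are $\varepsilon$-regular. With $k'=k-\lceil c_2\sqrt k\rceil$, we have therefore shown that
$$\mathbb P(U\ge k)\le2\rho^k+\mathbb P(\widetilde U_\varepsilon\ge k').$$

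By (4.1) and (4.2), $\mathbb P(\tilde g>y)\le2(h+1)^Ce^{-hy/2}$. Hence $\mathbb E(\tilde g-\varepsilon)^+\le\rho^k$. Apply (1.3) to $\widetilde Z$ and the smaller interval, with $k'$ in place of $k$, and with
$$\eta=M=\varepsilon,\qquad\lambda=\frac{|s|-3\varepsilon}{|t|+3\varepsilon}\in(1,1/\rho).$$
The coefficient on the left of (1.3) equals $\varepsilon$, so
$$\varepsilon\lambda^{k'-1}\,\mathbb P(\widetilde U_\varepsilon\ge k')\le|t|+3\varepsilon+1.$$
Since $\lambda\rho=1-O(k^{-1/2})$, the proposition follows. $\square$

PROOF OF THEOREM 1.5. Use the array (3.1). Lemma 3.1 gives (4.1) with $C=0$. As $\nu$ is a probability measure, $\mathbb E(\exp Z^0_{u,v}\mid X_1^u)\le1$. Successive conditioning and Markov's inequality give (4.2) with $C=0$. Finally, $k$ upcrossings of $[s,t]$ by $\frac1n\log p(X_1^n)$ produce at least $k-1$ upcrossings of $[-t,-s]$ by $Z_{0,n}/n$. $\square$

PROOF OF THE UPPER BOUNDS IN THEOREM 1.4. For information, take $\nu$ uniform on $A$ in (3.1). Then $Z_{0,n}/n=I(X_1^n)/n-L$, and Proposition 4.1 applies to $[s-L,t-L]$.

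For complexity, let $Z_{a,b}=\kappa(X_{a+1}^b)-(b-a)$, giving the empty word complexity zero. Let $w,x,y$ be binary words with $|xy|=v\ge1$. Then
$$\kappa(wxy)\le\kappa(wx)+\kappa(y\mid x)+O(\log(v+1)),$$
uniformly in $w$. Indeed, we may list $|x|$ and the length of a shortest program for $y$ given $x$, both in self-delimiting form, then that program, and then a program for $wx$. The Kolmogorov–Levin theorem [18] states that
$$\kappa(x)+\kappa(y\mid x)\le\kappa(xy)+O(\log(v+1)).$$
Together these give (4.1). The elementary bound $\kappa(xy)\le\kappa(x)+|y|+O(\log(v+1))$ gives (4.2). Apply Proposition 4.1 to $[s-1,t-1]$. $\square$

**5. Lower bounds.** We show that information can imitate a submartingale read backwards. Let $A$ be finite, and let $\mathcal M$ be the space of stationary measures on $A^{\mathbb Z}$ with the weak topology. The entropy rate $h(\mu)$ is an affine function on $\mathcal M$.

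For the sequence (1.1), the law of $(S_1,\dots,S_n)$ under $\mu$ depends continuously on $\mu$. Hence the probability that $(S_n)$ belongs to a given open subset of $\mathbb R^{\mathbb N}$ is lower semicontinuous in $\mu$. We also need a standard approximation.

LEMMA 5.1. *If $\mu\in\mathcal M$ and $0\le h\le h(\mu)$, there are ergodic $\mu_j\to\mu$ with $h(\mu_j)\to h$.*

PROOF. Periodic measures are dense and have entropy zero. By mixing $\mu$ with a nearby periodic measure, we reduce to the case $h=h(\mu)$. Now concatenate independent blocks distributed as $X_1^j$, and shift by a uniform random phase. The resulting measures are ergodic and tend to $\mu$. Their entropies are $\mathbb EI(X_1^j)/j$, which tend to $h(\mu)$. $\square$

LEMMA 5.2. *Let $\mathcal W$ be a convex open neighborhood of $\mu\in\mathcal M$. Let $\xi=(\xi_0,\dots,\xi_k)$ be a submartingale with finitely many values, all in $[0,h(\mu)]$, and with $\xi_0$ constant. Fix $N$, $\varepsilon\in(0,1)$ and finitely many open sets $O\subseteq\mathbb R^{k+1}$. There is an ergodic $\nu\in\mathcal W$ with $|h(\nu)-\xi_0|<\varepsilon$ such that, for each of these sets,*
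$$\mathbb P_\nu\big((S_{n_0},\dots,S_{n_k})\in O\text{ for some }n_0>\dots>n_k>N\big)>\mathbb P(\xi\in O)-\varepsilon .$$

PROOF. We use induction on $k$. The case $k=0$ follows from Lemma 5.1 and the Shannon–McMillan–Breiman theorem.

Let $k\ge1$. Choose $0<r<\varepsilon/3$ so that each $O$ contains the sup-norm ball of radius $3r$ around every trajectory $(z_0,\dots,z_k)$ of $\xi$ that lies in $O$. Let $O'$ and $O''$ be the unions of the open balls of radii $r$ and $2r$ around the corresponding points $(z_1,\dots,z_k)$.

Let $\xi_1$ take the values $y_i$ with probabilities $p_i>0$. Choose $N'\ge N$ so that $rN'$ exceeds $\log(1/r)$ and every $\log(1/p_i)$. Apply the induction hypothesis to $(\xi_1,\dots,\xi_k)$ conditioned on $\xi_1=y_i$, with $N'$, $r$ and the sets $O'$. This gives measures $\nu_i\in\mathcal W$. Put $\bar\nu=\sum p_i\nu_i\in\mathcal W$.

The ratio $\bar\nu(X_1^n)/\nu_i(X_1^n)$ is at least $p_i$. It is also a $\nu_i$-supermartingale starting from $1$, so with $\nu_i$-probability at least $1-r$ it never exceeds $1/r$. On that event, the values of $S_n$ computed from $\nu_i$ and from $\bar\nu$ differ by less than $r$ for all $n>N'$. Consequently,
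$$\mathbb P_{\bar\nu}\big((S_{n_1},\dots,S_{n_k})\in O''\text{ for some }n_1>\dots>n_k>N\big)>\mathbb P(\xi\in O)-2r.$$
Moreover, $h(\bar\nu)>\mathbb E\xi_1-r\ge\xi_0-r$. By Lemma 5.1 and lower semicontinuity, the displayed inequalities also hold for some ergodic $\nu\in\mathcal W$ with $|h(\nu)-\xi_0|<2r$. Since $S_n\to h(\nu)$ almost surely under $\nu$, any sufficiently large $n_0$ completes the tuple. $\square$

The lemma also holds for $S_n=\kappa(X_1^n)/n$, with entropy measured in bits. In this case $S_n$ does not depend on the measure, and its convergence to the entropy is Brudno's theorem [6]; see also [10].

PROOF OF THE LOWER BOUNDS IN THEOREM 1.4. Fix $0<p<\rho$. Since $\rho s+(1-\rho)L=t$, there are $0<s'<s$ and $t<t'<L$ with $ps'+(1-p)L\ge t'$.

Let $\xi$ be the following Markov chain, started at $t'$. From $t'$ it moves to $s'$ with probability $p$, and otherwise to $L$. From $s'$ it moves to $t'$, and $L$ is absorbing. This is a submartingale. The open condition
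$$\xi_0>t,\quad\xi_1<s,\quad\dots,\quad\xi_{2j-2}>t,\quad\xi_{2j-1}<s$$
has probability $p^j$. Apply Lemma 5.2 with $\mu$ the uniform Bernoulli measure. We obtain a process with $\mathbb P(U\ge j)>p^j-\varepsilon$ for all $j\le k$. Now let $\varepsilon\to0$ and $p\to\rho$. $\square$

Summing over $j$ in this construction also gives
$$\sup\mathbb EU(s,t)\ge\frac\rho{1-\rho}=\frac{L-t}{t-s}.\tag{5.1}$$
Since $H\le L$, this proves the optimality claimed after Theorem 1.3.

PROOF OF THE LAST ASSERTION OF THEOREM 1.6. The sets $\mathcal G_m=\{\mu:\mathbb P_\mu(V_2>m)>1-1/m\}$ are open. By Baire's theorem, it suffices to show that they are dense.

Measures of positive entropy are dense, so fix $\mu$ with $h=h(\mu)>0$. Brownian motion almost surely has infinite $2$-variation on every interval [21]. Start a simple random walk at $h/2$ and stop it when it leaves $(h/4,3h/4)$. By Donsker's theorem, if its steps are small enough and it runs for a long enough finite time, its $2$-variation exceeds $m$ with probability greater than $1-1/(2m)$. This is an open condition on the trajectory. Lemma 5.2 therefore gives members of $\mathcal G_m$ arbitrarily close to $\mu$. $\square$

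**6. Random fields.** A *box* in $\mathbb Z^d$ is a product of finite intervals. A family $Y(B)$ indexed by boxes is *superadditive* if $Y(B)\ge\sum Y(B_i)$ for every partition of $B$ into boxes. When $Y\ge0$, the same inequality holds for any disjoint boxes inside $B$. In this section $C$ denotes constants depending only on $d$.

PROPOSITION 6.1. *Let $Y$ be stationary, nonnegative and superadditive, and let $\gamma=\sup_B\mathbb EY(B)/|B|$. For $r>2$, the sequence $S_n=Y(Q_n)/n^d$ satisfies $\mathbb P(V_r>y)\le C_{d,r}\gamma/y$.*

PROOF OF THE INEQUALITY IN THEOREM 1.6. Write $I(B)=I(X|_B)$ and $\pi(B)=2\log|B|+d\log2$. Define
$$J(B)=\min\sum_i\big(I(B_i)+\pi(B_i)\big),$$
where the minimum is over partitions of $B$ into boxes. Then $J$ is stationary and subadditive, and $0\le J\le I+\pi$.

The sum of $e^{-\pi}$ over all shapes of boxes is less than $1$. A partition of $B$ is determined by a list of shapes, each placed at the lexicographically first point not yet covered. None of these lists is a prefix of another, so the weights $\exp(-\sum\pi(B_i))$ of all partitions add up to at most $1$. For each fixed partition, $\mathbb E\exp(I(B)-\sum I(B_i))\le1$. Hence $\mathbb Ee^{I(B)-J(B)}\le1$, and so $\|I(B)-J(B)\|_2\le\pi(B)+2$. It follows that
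$$\mathbb E\sum_nn^{-2d}\big(I(Q_n)-J(Q_n)\big)^2\le C .$$
Thus replacing $I$ by $J$ changes $V_r$ by a variable of mean at most $C$.

Finally, $J$ is the difference of the two families $\sum_{x\in B}J(\{x\})$ and $\sum_{x\in B}J(\{x\})-J(B)$. Both satisfy the hypotheses of Proposition 6.1 with $\gamma\le H+d\log2$. $\square$

PROOF OF PROPOSITION 6.1. Assume $\gamma<\infty$. It suffices to treat $n\le2^L$, with bounds independent of the integer $L$. Put $\Lambda=2^dy$ and
$$\Omega=\big\{Y([-2^{k+1},2^{k+1})^d)\le y2^{kd}\text{ for all }k\ge0\big\}.$$
The superadditive maximal inequality [1] gives $\mathbb P(\Omega^c)\le C\gamma/y$. On $\Omega$ we have $0\le S_n\le\Lambda$. We shall prove that
$$\mathbb E(N_\varepsilon1_\Omega)\le C\Lambda\gamma\,\varepsilon^{-2}\log^2(2\Lambda/\varepsilon)\qquad(0<\varepsilon\le\Lambda).\tag{6.1}$$
On $\Omega$ we also have $V_r^r\le\sum_{i\ge1}(2^{1-i}\Lambda)^rN_{2^{-i}\Lambda}$. So (6.1) gives $\mathbb E(V_r^r1_\Omega)\le C_{d,r}y^{r-1}\gamma$, and Markov's inequality finishes the proof.

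*A stopped supermartingale.* Translate the dyadic grid by an independent uniform element of $Q_{2^L}$. For $0\le k\le L$, let $D_k(x)$ be the grid cube of side $2^k$ containing $x$. Write $m(D)=Y(D)/|D|$. The *stopping cubes* are the maximal grid cubes, of side at most $2^L$, with $m(D)>y$. Put $M_k(x)=\Lambda\wedge m(D)$, where $D$ is the stopping cube containing $D_k(x)$ if there is one, and $D=D_k(x)$ otherwise.

On each grid cube of side $2^L$, with its uniform measure, $M_L,\dots,M_0$ is a supermartingale with values in $[0,\Lambda]$. Thus $\Lambda-M_k$ is a nonnegative submartingale. Expanding its square shows that the mean sum of its squared increments is at most $\Lambda^2-(\Lambda-M_L)^2\le2\Lambda M_L$. With $d_k=M_k-M_{k+1}$ for $k<L$ and $d_L=M_L$, we obtain
$$\sum_{k\le L}\mathbb Ed_k(0)^2\le3\Lambda\gamma .\tag{6.2}$$
The same argument applies at the successive times when the supermartingale has moved by more than $\varepsilon/8$. Hence the expected number of $\varepsilon/4$-jumps of $(M_k(0))_k$ is at most $C\Lambda\gamma/\varepsilon^2$.

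*Comparison with averages.* Let $E_k=D_k(0)+\{0,2^k\}^d$. These cubes increase with $k$, and $Q_{2^k}\subseteq E_k\subseteq(-2^k,2^{k+1})^d$. Seen from a uniform point of $E_k$, the family $Y$ and the grid have the same joint law as when seen from $0$. This is because the point is uniformly positioned in the grid modulo $2^L$.

Fix an integer $j\ge1$, to be chosen below, and put $k'=\max(k-j,0)$. Define
$$e_k=2^{-kd}\Big(Y(E_k)-\sum_{x\in E_k}m(D_{k'}(x))\Big)\ge0,\qquad b_k=2^{-kd}\sum_DY(D),$$
where $D$ runs over the stopping cubes in $E_k$ with sides between $2^{k'}$ and $2^k$. The numbers $\gamma_k=2^{-kd}\mathbb EY(Q_{2^k})$ increase and are at most $\gamma$, and $\mathbb Ee_k=2^d(\gamma_{k+1}-\gamma_{k'})$. By superadditivity, the stopping cubes carry expected mass at most $\gamma$ per site. Each scale is counted for at most $j+1$ values of $k$, so
$$\sum_k\mathbb E(e_k+b_k)\le Cj\gamma .\tag{6.3}$$

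For $n$ in the block $T_k=(2^{k-1},2^k]\cap\mathbb N$, let $A_n$ be the mean of $M_{k'}$ over $Q_n$. We claim that, on $\Omega$,
$$|S_n-A_n|\le2^d(e_k+b_k)+C\Lambda2^{-j}.\tag{6.4}$$
Let $Q^-$ be the union of the grid cubes of side $2^{k'}$ contained in $Q_n$, and $Q^+$ the union of those meeting $Q_n$. Superadditivity in $Q_n$ and in $E_k$ gives
$$\sum_{x\in Q^-}m(D_{k'}(x))\le Y(Q_n)\le\sum_{x\in Q^+}m(D_{k'}(x))+2^{kd}e_k .$$
A grid cube of side $2^l\ge2^k$ that meets $E_k$ lies in $E_l$, so on $\Omega$ it is not a stopping cube. Hence $m(D_{k'}(x))$ and $M_{k'}(x)$ agree on $E_k$ outside the cubes counted by $b_k$. On such a cube $D$, both are nonnegative with sum at most $Y(D)$. Replacing the first function by the second therefore changes each sum above by at most $2^{kd}b_k$. Finally, $M_{k'}\le\Lambda$ and $|Q^+\setminus Q^-|\le C2^{kd-j}$, this set being empty when $k'=0$. This proves (6.4).

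Choose $j\le C\log(2\Lambda/\varepsilon)$ so that the last term of (6.4) is at most $\varepsilon/8$. Call $T_k$ *bad* if $2^d(e_k+b_k)>\varepsilon/8$. By (6.3), the expected number of bad blocks is at most $Cj\gamma/\varepsilon$. Since $Y(Q_n)$ increases with $n$, the total variation of $S_n$ on one block is at most $2\Lambda$ on $\Omega$. Thus at most $2\Lambda/\varepsilon+2$ jumps have an endpoint in a given block, and the bad blocks contribute at most $Cj\Lambda\gamma/\varepsilon^2$ to (6.1). Every other $\varepsilon$-jump of $S_n$ is an $\varepsilon/2$-jump of $A_n$.

*Jumps of the averages.* For $n\in T_k$, write $A_n=M_k(0)+R_n$. The $\varepsilon/4$-jumps of the first term have already been counted. Let $o_k^2$ be the mean of $(M_{k'}(x)-M_k(0))^2$ over $x\in E_k$. On $T_k$, both $\sup|R_n|$ and the total variation of $R_n$ are at most $Co_k$. Hence $V_2(R)^2\le C\sum_ko_k^2$. Now
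$$M_{k'}(x)-M_k(0)=\sum_{k'\le l<k}d_l(x)+\sum_{k\le l\le L}\big(d_l(x)-d_l(0)\big).$$
By Cauchy–Schwarz and (6.2), the first sum contributes at most $Cj^2\Lambda\gamma$ to $\sum_k\mathbb Eo_k^2$.

In the second sum, $d_l$ is constant on grid cubes of side $2^l$. So the $l$th term vanishes unless both $x$ and $0$ are within $2^{k+1}$ of the boundaries of their cubes of that side. For $x$ uniform in $E_k$, its $L^2$ norm is therefore at most $C2^{(k-l)/2}\|d_l(0)\|_2$. By Young's inequality and (6.2), the second sum contributes at most $C\Lambda\gamma$.

Thus $\mathbb EV_2(R)^2\le Cj^2\Lambda\gamma$, and the expected number of $\varepsilon/4$-jumps of $R$ is at most $Cj^2\Lambda\gamma/\varepsilon^2$. This proves (6.1). $\square$

**7. Reduction of Theorem 1.1 to an exchange lemma.** Inequality (1.2) follows from (1.3) by taking $\lambda=1$, $M=t$ and $k\to\infty$. To prove (1.3), put
$$q=s+\eta,\qquad\delta=t-q,\qquad c_0=\delta-(\lambda-1)(M-t),\qquad g_x=\sup_{a\le x}Z^a_{x,x+1}.$$
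We may assume that $c_0>0$ and $\mathbb E(g-M)^+<\infty$.

Fix a realization of the array and a positive integer $R$. For integers $0\le x\le u\le v\le R$, define the *gain*
$$G_x(u,v)=\max_{0\le a\le x}Z^a_{u,v}-t(v-x)+q(u-x).$$
A *system at $x$* is a list of $\ell\le k+1$ pairs $(u_j,v_j)$, numbered from right to left, with
$$x\le u_\ell\le v_\ell\le u_{\ell-1}\le\dots\le u_1\le v_1\le R.$$
Its *value* is $\sum_j\lambda^{j-1}G_x(u_j,v_j)$. The empty system is allowed and has value zero. Let $\Psi(x)$ be the largest value of a system at $x$. Then $\Psi(0)\ge0=\Psi(R)$.

Let $N(x)$ be the number of $\eta$-regular upcrossings of the shifted array $(Z_{x+a,x+b})$ that end within $R-x$ steps.

LEMMA 7.1. *If a system at $x$ has value $\Psi(x)$ and at most $k$ pairs, then at least $N(x)$ of its pairs satisfy $u_j>x$.*

Assume the lemma, and let $x<R$. Take a system of value $\Psi(x)$. Pairs equal to $(x,x)$ come last and have zero gain, so we delete them. After this, only the last pair can have $u_j=x$.

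Let $m'$ be the number of pairs with $u_j>x$, and put $m=m'\wedge k$. If there are $k+1$ pairs, then $m'\ge k$. Otherwise the lemma applies. In both cases,
$$N(x)\wedge k\le m\le k.$$

We turn this system into a system at $x+1$. Keep each pair with $u_j>x$. The maximum in the definition of its gain is now taken over a larger set, so
$$G_{x+1}(u_j,v_j)\ge G_x(u_j,v_j)+\delta .$$
If there is a last pair $(x,v)$, then $m=m'$ and this pair has weight $\lambda^m$. Replace it by $(x+1,v)$. Using the same maximizing $a$, we find
$$G_{x+1}(x+1,v)\ge G_x(x,v)-(g_x-t).$$
Since $(g_x-t)^+\le M-t+(g_x-M)^+$ and $\lambda^m=1+(\lambda-1)w_\lambda(m)$, it follows that
$$\begin{aligned}\Psi(x+1)-\Psi(x)&\ge\delta w_\lambda(m)-\lambda^m(g_x-t)^+\\&\ge c_0\,w_\lambda(N(x)\wedge k)-(M-t)-\lambda^k(g_x-M)^+.\end{aligned}$$
Sum over $0\le x<R$. The left-hand sides add up to $\Psi(R)-\Psi(0)\le0$. Taking expectations of the resulting inequality gives
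$$\frac{c_0}R\sum_{x=0}^{R-1}\mathbb E\,w_\lambda(N(x)\wedge k)\le M-t+\lambda^k\,\mathbb E(g-M)^+.$$
By stationarity, $N(x)$ is distributed as the number of $\eta$-regular upcrossings of $(S_n)$ that end by time $R-x$. This number increases to $U_\eta$ as $R-x\to\infty$. Letting $R\to\infty$ proves (1.3).

**8. Proof of Lemma 7.1.** Fix a system as in the lemma. It has at most $k$ pairs, so we may add one. Let
$$x=\tau_0<\sigma_1<\tau_1<\cdots$$
now denote the crossing times seen from $x$, written as positions in $\mathbb Z$. Thus
$$Z_{x,\sigma_i}<s(\sigma_i-x),\qquad Z_{x,\tau_i}\ge t(\tau_i-x),\tag{8.1}$$
where the second inequality also holds for $i=0$.

Suppose that the $i$th upcrossing is $\eta$-regular and $\tau_i\le R$. We show that some $u_j$ lies in the open interval $(\tau_{i-1},\tau_i)$. These intervals are disjoint and lie to the right of $x$, so this proves the lemma. Assume instead that every pair has $u_j\le\tau_{i-1}$ or $u_j\ge\tau_i$. There are two cases.

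Suppose first that every pair with $u_j\le\tau_{i-1}$ has $v_j\le\sigma_i$. Then we can insert the pair $(\sigma_i,\tau_i)$. By (8.1) and $q\ge s$,
$$G_x(\sigma_i,\tau_i)\ge Z_{x,\tau_i}-Z_{x,\sigma_i}-t(\tau_i-x)+q(\sigma_i-x)>0 .$$
Let $T$ be the total weighted gain of the pairs to its left. Deleting those pairs cannot increase the value of a maximizing system, so $T\ge0$. The insertion adds a positive term and replaces $T$ by $\lambda T$. This contradicts maximality.

Otherwise, some pair $(u,v)=(u_j,v_j)$ satisfies $u\le\tau<\sigma<v$, where $\tau=\tau_{i-1}$ and $\sigma=\sigma_i$. Let $a$ attain the maximum in $G_x(u,v)$, and put
$$G^-=Z^a_{u,\tau}-t(\tau-x)+q(u-x),\qquad G^+=Z^a_{\sigma,v}-t(v-x)+q(\sigma-x).$$
Then $G^-\le G_x(u,\tau)$ and $G^+\le G_x(\sigma,v)$. Regularity and (8.1) give
$$Z^a_{\tau,\sigma}\le Z_{x,\sigma}-Z_{x,\tau}+\eta(\sigma-x)<q(\sigma-x)-t(\tau-x).$$
Since $Z^a_{u,v}=Z^a_{u,\tau}+Z^a_{\tau,\sigma}+Z^a_{\sigma,v}$, this says that $G_x(u,v)<G^-+G^+$.

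Let $P$ be the total weighted gain of the pairs with index less than $j$, and $T$ that of the pairs with index greater than $j$. Put $T'=T+\lambda^{j-1}G^-$. We have shown that
$$\Psi(x)<P+\lambda^{j-1}G^++T'.\tag{8.2}$$

Now form two other systems. For the first, keep the pairs with index less than $j$, replace $(u,v)$ by $(\sigma,v)$, and delete the rest. Its value is at least $P+\lambda^{j-1}G^+$. For the second, replace $(u,v)$ by the two pairs $(\sigma,v)$ and $(u,\tau)$, and keep all the others. Its value is at least $P+\lambda^{j-1}G^++\lambda T'$. Since $\max(0,\lambda T')\ge T'$, one of these values exceeds $\Psi(x)$ by (8.2). This contradiction proves the lemma, and with it Theorem 1.1. $\square$
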